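\documentclass[10pt,twoside,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{u_\delta}
\newcommand{\Imu}{\mathcal I(\mu)}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{A solvability criterion for infinitely many\\ abelian Higgs vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a discrete set in the plane, with
arbitrary multiplicities, to be the vortex set of a self-dual abelian Higgs field with a
given coupling constant. The condition is that some nonzero function in a weighted Fock space
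vanish on the set. Below the resulting threshold, exactly one solution has the least
flux per unit area. We deduce sharp forms of the Bradlow bound for non-periodic and for
random vortex points. For separated points we find the optimal range of the coupling
constant and the exact order of the error in the superposition rule.
\end{abstract}
\begin{description}
\item{\small\textsc{Key Words:} Abelian Higgs model, elliptic equation, Fock space, Bradlow bound}
\item{\small\textsc{MSC 2020 Subject Classification:} Primary 35J61; Secondary 30H20, 58E15, 81T13}
\end{description}

\section{Introduction}
\label{sec:intro}
Static configurations of the self-dual abelian Higgs model on $\R^2=\C$ have the energy density
\[
\mathcal E_\delta(A,\phi)=\delta^2|\mathrm dA|^2+|(\mathrm d-iA)\phi|^2
+\frac1{4\delta^2}\left(|\phi|^2-1\right)^2,
\]
with gauge potential $A$, Higgs field $\phi$ and coupling constant $\delta>0$.
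In terms of $u=\ln|\phi|^2$, the associated first order equations are equivalent to
\begin{equation}
\label{eq:main}
-\Delta u=\delta^{-2}(1-\e^u)-4\pi\mu\quad\text{in }\R^2,
\qquad\mu=\sum_jm_j\delta_{p_j},
\end{equation}
and the magnetic field is $F_{12}=(1-\e^u)/(2\delta^2)$, see \cite{JT}.
The vortex points $p_j$ form a nonempty set $P$ without accumulation points,
and the multiplicities $m_j$ are positive integers. We call such a measure $\mu$ a
\textit{divisor}. By a \textit{solution} we mean a distributional solution with
$u,\e^u\in L^1_{\mathrm{loc}}$. No condition at infinity is imposed.

For finite $\mu$, Taubes \cite{JT,Taubes} showed that for every $\delta$ there is exactly one
solution of finite energy. Its total flux is $2\pi\mu(\R^2)$. For $\mu$ doubly periodic with
cell $\Omega$, a solution with the same periods exists if and only if the Bradlow bound
$4\pi\delta^2\mu(\Omega)<|\Omega|$ holds \cite{Bradlow,GP,WY}.

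Infinite non-periodic divisors were treated by Macr\`i, Nolasco and Ricciardi
\cite{MNR1,MNR2} under the hypothesis
\begin{equation}
\label{eq:sep}
d:=\inf_{j\ne k}|p_j-p_k|>0,\qquad m:=\sup_jm_j<\infty.
\end{equation}
Let $U_N$ be Taubes' radial solution for $\delta=1$ and a vortex of multiplicity $N$ at the origin.
By means of a shadowing lemma they obtained, for $\delta$ below an unspecified constant depending on
$d$ and $m$, a solution of the form
\begin{equation}
\label{eq:super}
u(x)=\sum_jU_{m_j}\left(\frac{x-p_j}\delta\right)+\omega_\delta(x)
\end{equation}
with $\|\omega_\delta\|_\infty\le C\e^{-c/\delta}$ for some $c>0$, and they described its limit as
$\delta\to0^+$. Macr\`i and Nolasco \cite{MN} extended the construction to a class of self-dual
models, and proved uniqueness of topological solutions for small $\delta$ when $\mu$ is finite or
periodic. To our knowledge, these are the best results available for \eqref{eq:main} with
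non-periodic infinite divisors.

In this paper we determine \textit{all} pairs $(\mu,\delta)$ for which \eqref{eq:main} is
solvable. Let $\Imu$ be the set of entire functions $f\not\equiv0$ which vanish to order at least
$m_j$ at each $p_j$. Further zeros are allowed. We put
\[
\sigma=\inf_{f\in\Imu}\limsup_{|x|\to\infty}\frac{\ln^+|f(x)|}{|x|^2},
\qquad\delta_*=(8\sigma)^{-1/2}\in[0,\infty].
\]
We write $B_r(x)$ for open discs and $B_r=B_r(0)$. The \textit{excess flux} of a solution is
\[
\Phi_u(R)=\frac1{2\delta^2}\int_{B_R}(1-\e^u)-2\pi\mu(B_R).
\]

\begin{thm}
\label{thm:main}
Let $\mu$ be any divisor and let $\delta>0$. Equation \eqref{eq:main} has a solution if and only if
there exist $f\in\Imu$ and $\eps>0$ such that
\begin{equation}
\label{eq:crit}
\int_{\R^2}|f(x)|^2\,\e^{-|x|^2/(4\delta^2)}\,(1+|x|)^\eps\dd x<\infty.
\end{equation}
In particular, it is solvable for $\delta<\delta_*$ and unsolvable for $\delta>\delta_*$. Moreover:
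\begin{enumerate}
\item[(i)] If there is a solution, then there are uncountably many, and one of them, $\ud$, lies above
all the others. It is invariant under every isometry preserving $\mu$. We have $0\le\e^{\ud}<1$,
and the zero set of $\e^{\ud}$ is $P$.
\item[(ii)] If $\delta<\delta_*$, then every solution $u\ne\ud$ satisfies
\[
\liminf_{R\to\infty}R^{-2}\left(\Phi_u(R)-\Phi_{\ud}(R)\right)>0.
\]
\item[(iii)] If $\delta_*>0$, then as $\delta\to0^+$ we have $\delta^{-2}(1-\e^{\ud})\to4\pi\mu$ in
distributions, and $\delta\ln(1-\e^{\ud(x)})\to-\dist(x,P)$ locally uniformly in $\R^2\setminus P$.
\end{enumerate}
\end{thm}

The criterion becomes false if $\eps=0$ is allowed. At $\delta=\delta_*$ both existence and
non-existence occur, and the conclusion of (ii) may fail. Examples are given in the Appendix.

Our second result gives conditions which involve only the counting of vortex points. Define
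\[
D_T=\limsup_{r\to\infty}\sup_{|x|\le Tr}\frac{\mu(B_r(x))}{\pi r^2}\quad(0\le T\le\infty),
\qquad D=\sup_{T<\infty}D_T.
\]
Thus $D_0\le D\le D_\infty$, and $D_\infty$ is Beurling's upper density.
The counterpart of flux quantization for infinite divisors is the condition
\begin{equation}
\label{eq:flux}
\Phi_u(R)=o(R^2)\qquad\text{as }R\to\infty.
\end{equation}

\begin{thm}
\label{thm:density}
Let $\mu$ be any divisor.
\begin{enumerate}
\item[(i)] We have $4\pi\e^{-1}D_0\le\delta_*^{-2}\le8\pi^2D_0$. Hence \eqref{eq:main} is solvable for
some $\delta$ if and only if $\mu(B_R)=O(R^2)$.
\item[(ii)] If $4\pi\delta^2D<1$, then exactly one solution satisfies \eqref{eq:flux}, namely $\ud$.
If $4\pi\delta^2D>1$, then none does.
\item[(iii)] Let $D_\infty<\infty$. A solution of the form \eqref{eq:super} with
$\omega_\delta\in L^\infty(\R^2)$ exists if and only if $4\pi\delta^2D_\infty<1$, and it is then $\ud$.
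\item[(iv)] Let $\mu$ be a stationary ergodic point process of intensity $\rho\in(0,\infty)$.
If $4\pi\delta^2\rho<1$, then almost surely exactly one solution satisfies \eqref{eq:flux}.
If $4\pi\delta^2\rho\ge1$, then almost surely there is no solution at all.
\end{enumerate}
\end{thm}

Part (iv) covers the Poisson process, for which $d=0$ and $D_\infty=\infty$ almost surely.
In the setting of \cite{MNR1} we obtain the following sharp statement.

\begin{thm}
\label{thm:sep}
Let $\mu$ be an infinite divisor satisfying \eqref{eq:sep}. Then $\ud$ exists and has the form
\eqref{eq:super}, with $\omega_\delta$ bounded, for every
\[
\delta<\delta_1:=d\,\Big(\frac{\sqrt3}{8\pi m}\Big)^{1/2}.
\]
For all $d$ and $m$ there is such a divisor with no solution for any $\delta\ge\delta_1$.
There exist $c,C>0$, depending only on $m$, such that for $\delta\le cd$ we have $\omega_\delta\le0$ and
\begin{equation}
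\label{eq:sharp}
C^{-1}\sqrt{\delta/d}\;\e^{-d/\delta}\le\|\omega_\delta\|_\infty\le C\sqrt{\delta/d}\;\e^{-d/\delta}.
\end{equation}
\end{thm}

The closest relative of Theorem~\ref{thm:main} that we know is a theorem of Kraus \cite{Kraus}.
She identified the critical sets of bounded analytic functions in the disc with the zero sets of the
Bergman space $\mathcal A^2_1$, by way of the Gauss curvature equation.
This can be read as a description of the vortex sets on the hyperbolic plane at the integrable coupling,
where Liouville's formula expresses solutions through holomorphic maps. No such formula is available
for \eqref{eq:main}. The sufficiency of \eqref{eq:crit} is close to the existence theory of Ni \cite{Ni}
and Cheng and Lin \cite{CL} for prescribed nonpositive curvature on $\R^2$; the same kind of moment
condition appears in \cite{CL}, see also \cite{CYZ}. We give a short direct proof of that implication.
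Maximal and non-maximal entire solutions of a different vortex equation are studied by Li \cite{Li}.
For zero sets in Fock spaces we refer to \cite{HM,Zhu}. The inequalities in
Theorem~\ref{thm:density}(i), read as bounds for $\sigma$, are classical.

The paper is arranged as follows. Section~\ref{sec:finite} contains a comparison principle for Taubes'
solutions and two facts about $U_N$. In Section~\ref{sec:max} we add the vortex points one at a time.
The resulting solutions decrease, either to $-\infty$ or to $\ud$.
In Section~\ref{sec:crit} we prove the criterion. Its necessity rests on H\"ormander's $L^2$ theorem
when $\int\e^u=\infty$, and on a potential estimate otherwise.
In Section~\ref{sec:density} we show that disc averages of $|u|$ satisfy a differential inequality of
obstacle type. Averaging over large discs is borrowed from the interpolation theory of
Berndtsson and Ortega-Cerd\`a \cite{BOC}. The comparison with a paraboloid, used there and in
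Lemma~\ref{lem:gap}, is adapted from Caffarelli's non-degeneracy argument \cite{Caf}.
In Section~\ref{sec:proof} we derive the superposition rule and the asymptotics, and we assemble the
proofs of the theorems.

Throughout, $\lambda=\delta^{-2}$, and $\bar w(R)$ is the mean of a function $w$ over $\partial B_R$.
The letters $C,c$ stand for positive constants which may change from line to line.

\section{Solutions with finitely many vortex points}
\label{sec:finite}
For each divisor $\mu$ we fix an entire function $f_\mu$ whose zero divisor is exactly $\mu$.
If $u$ solves \eqref{eq:main}, then
\begin{equation}
\label{eq:w}
w=u-\ln|f_\mu|^2+\lambda|x|^2/4
\qquad\text{satisfies}\qquad\Delta w=\lambda\e^u.
\end{equation}
So $w$ is subharmonic, hence locally bounded above. Since
$\e^u=|f_\mu|^2\e^{w-\lambda|x|^2/4}$, elliptic regularity shows that $w$ and $\e^u$ are smooth.

A \textit{subsolution} for $\mu$ is a function $v=\ln|f|^2+h$, where $f\in\Imu$, $h\in C^\infty(\R^2)$
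and $\Delta h\ge\lambda(\e^v-1)$. Every solution is a subsolution, and a subsolution for $\mu$ is a
subsolution for every divisor $\nu\le\mu$.

We use the following result of Taubes \cite[Chapter III]{JT}. For every finite divisor $\nu$ and every
$\delta>0$ there is a solution $u^\nu\le0$ with $1-\e^{u^\nu}\le C\e^{-3|x|/(4\delta)}$, where $C$
depends on $\nu$ and $\delta$. In particular, $u^\nu\in L^1(\R^2)$ and $u^\nu\to0$ at infinity.

\begin{lemma}
\label{lem:comp}
If $\nu$ is finite and $v$ is a subsolution for $\nu$, then $v\le u^\nu$.
\end{lemma}
\begin{proof}
We first show that $v\le0$, using a Keller--Osserman barrier. In $B_R$ the function
$b=48\delta^2R^2(R^2-|x|^2)^{-2}$ satisfies $\Delta b\le\lambda b^2/2\le\lambda(\e^b-1)$.
If $v-b$ were positive somewhere, it would have a positive interior maximum, where
$0\ge\Delta(v-b)\ge\lambda(\e^v-\e^b)>0$. Hence $v\le b$, and we let $R\to\infty$.

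Now $y=v-u^\nu$ is the sum of $\ln|f/f_\nu|^2$ and a smooth function. On the open set $\{y>0\}$ it
is smooth and $\Delta y\ge\lambda\e^{u^\nu}(\e^y-1)\ge0$. Thus $y^+$ is subharmonic.
It tends to zero at infinity because $v\le0$, so it vanishes.
\end{proof}

For the superposition rule we need the exact decay of $U_N$, which is well known, and an identity for
its derivative under dilations. Set $\gamma(r)=(1+r)^{-1/2}\e^{-r}$.

\begin{lemma}
\label{lem:radial}
There exists $C_N>0$ such that:
\begin{enumerate}
\item[(i)] $C_N^{-1}\gamma(|x|)\le1-\e^{U_N(x)}\le C_N\gamma(|x|)$ in $\R^2$.
\item[(ii)] The function $\psi=x\cdot\nabla U_N$ is smooth, $0\le\psi\le C_N\e^{-|x|/2}$, and
$(-\Delta+\e^{U_N})\psi=2(1-\e^{U_N})$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $r=|x|>0$ the function $y=-U_N\ge0$ satisfies
\[
(-\Delta+1)y=y-1+\e^{-y}\in[0,y^2/2].
\]
Hence $y>0$ by the strong maximum principle. Also $y^2\le C\e^{-3r/2}$ for $r\ge1$.
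The Bessel function $K_0(r)$ solves $(-\Delta+1)K_0=0$ and is comparable to $\gamma(r)$ for $r\ge1$.
For $b=K_0-\e^{-3r/2}$ and $r\ge6$ we have
\[
(-\Delta+1)b=\Big(\frac54-\frac3{2r}\Big)\e^{-3r/2}\ge\e^{-3r/2}.
\]
Fix $r_0\ge6$ with $b(r_0)>0$. The maximum principle gives $cK_0\le y\le Cb$ for $r\ge r_0$,
which implies (i).

(ii) As $U_N-2N\ln r$ is smooth, so is $\psi$. Its equation follows from
$\Delta\psi=2\Delta U_N+x\cdot\nabla\Delta U_N$ for $r>0$. Moreover $\psi'(r)=-r(1-\e^{U_N})$.
So $\psi=rU_N'$ has a limit at infinity, which is zero because $U_N\to0$. Therefore
$\psi(r)=\int_r^\infty s(1-\e^{U_N(s)})\dd s$, and the bounds follow from (i).
\end{proof}

\section{The maximal solution}
\label{sec:max}
Let $\mu_n=\sum_{j\le n}m_j\delta_{p_j}$ and $u_n=u^{\mu_n}$. By Lemma~\ref{lem:comp} the sequence
$u_n$ is nonincreasing, and we define $\ud=\lim u_n$.

\begin{lemma}
\label{lem:max}
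The following are equivalent: $\ud\not\equiv-\infty$; there is a solution for $\mu$; there is a
subsolution for $\mu$. If they hold, then $\ud$ is a solution and lies above every subsolution.
In that case they also hold for every $\delta'<\delta$, and $u_{\delta'}\ge\ud$.
\end{lemma}
\begin{proof}
The functions $u_n+\lambda|x|^2/4$ are subharmonic and decrease. If $\ud\not\equiv-\infty$, they
converge in $L^1_{\mathrm{loc}}$. Since $\e^{u_n}\le1$, we may then pass to the limit in the equation.
Any subsolution $v$ satisfies $v\le u_n$ for all $n$ by Lemma~\ref{lem:comp}, so that $v\le\ud$.
Finally, $\ud\le0$ implies that $\ud$ is a subsolution for the coupling constant $\delta'$.
\end{proof}

\begin{lemma}
\label{lem:many}
If \eqref{eq:main} is solvable, then for every $t>0$ there is a solution $u$ such that the smooth
function $\ud-u$ equals $t$ at the origin.
\end{lemma}
\begin{proof}
The function $u=\ud-w$ is a solution if and only if
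\begin{equation}
\label{eq:diff}
\Delta w=\lambda\e^{\ud}(1-\e^{-w}).
\end{equation}
Consider \eqref{eq:diff} in $B_R$ with constant boundary value $s\ge0$. The constants $0$ and $s$ are
lower and upper barriers, so there is a solution $w_s$ with $0\le w_s\le s$. By the maximum principle
it is unique, and $|w_s-w_{s'}|\le|s-s'|$. Since $0\le\Delta w_s\le\lambda$, we also have
$w_s(0)\ge s-\lambda R^2/4$. Hence we can choose $s=s(R)$ with $w_s(0)=t$. By Harnack's inequality
these functions are locally bounded uniformly in $R$. By elliptic estimates, a subsequence converges
as $R\to\infty$ to an entire solution of \eqref{eq:diff} with $w(0)=t$.
\end{proof}

The next lemma separates $\ud$ from all other solutions.

\begin{lemma}
\label{lem:gap}
Suppose that \eqref{eq:main} is solvable for some coupling constant $\delta_0>\delta$, and let
$u\ne\ud$ be a solution for $\delta$. Then $\Phi_u(R)-\Phi_{\ud}(R)\ge cR^2$ for all large $R$.
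\end{lemma}
\begin{proof}
The function $w=\ud-u\ge0$ solves \eqref{eq:diff}. Put $\lambda_0=\delta_0^{-2}$ and
\[
Z=\ud-u_{\delta_0}+(\lambda-\lambda_0)|x|^2/4.
\]
Then $Z$ is smooth, $Z\ge(\lambda-\lambda_0)|x|^2/4$ by Lemma~\ref{lem:max}, and
$\Delta Z=\lambda\e^{\ud}-\lambda_0\e^{u_{\delta_0}}\le\lambda\e^{\ud}$.
Choose $x_0$ with $w(x_0)>0$, and then $t>0$ so small that
\[
H=w-t-(1-\e^{-t})Z
\]
is positive at $x_0$. On $\{H>0\}$ we have $w>t$, and so
$\Delta H\ge\lambda\e^{\ud}(\e^{-t}-\e^{-w})\ge0$. Hence $H^+$ is subharmonic, and
$\max_{\partial B_R}H>0$ for $R>|x_0|$. This gives $\max_{\partial B_R}w\ge cR^2$.
Since $w$ is nonnegative and subharmonic, Poisson's formula yields
$\max_{\partial B_R}w\le3\bar w(2R)$. Using also $\Delta w\le\lambda$, we find for large $R$ that
\[
c_1R^2\le\bar w(R)\le w(0)+\lambda R^2/4,\qquad c_1>0.
\]
Fix $\theta\in(0,1)$ with $\lambda\theta^2\le c_1$. As $R\bar w'(R)$ is nondecreasing,
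\[
R\bar w'(R)\ln(1/\theta)\ge\bar w(R)-\bar w(\theta R)\ge c_1R^2/2
\]
for large $R$. Finally, $\Phi_u(R)-\Phi_{\ud}(R)=\frac12\int_{B_R}\Delta w=\pi R\bar w'(R)$.
\end{proof}

\section{The solvability criterion}
\label{sec:crit}
This section is devoted to the first assertion of Theorem~\ref{thm:main}.

\begin{prop}
\label{prop:crit}
Equation \eqref{eq:main} is solvable if and only if \eqref{eq:crit} holds for some $f\in\Imu$ and
$\eps>0$.
\end{prop}

We shall use the theorem of H\"ormander and Bombieri \cite[Theorem 4.4.4]{Hor} in the following form.
If $\varphi$ is smooth and subharmonic in $\C$, then there is an entire function $g\not\equiv0$ with
\begin{equation}
\label{eq:Hor}
\int_{\R^2}|g|^2\e^{-\varphi}(1+|x|^2)^{-3}<\infty.
\end{equation}
The point of the next lemma is that the loss in \eqref{eq:Hor} can be turned into a gain, provided we
integrate against the Laplacian of the weight.

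\begin{lemma}
\label{lem:gain}
Let $w$ be smooth, and let $q=\Delta w$ be nonnegative, bounded and not identically zero. Then there
exist an entire function $g\not\equiv0$ and $\eps>0$ such that
\[
\int_{\R^2}|g|^2\e^{-w}\,q\,(1+|x|)^\eps<\infty.
\]
\end{lemma}
\begin{proof}
Let $M=\int q$, and suppose first that $M=\infty$. Choose $\chi\in C_c^\infty(\R^2)$ with
$0\le\chi\le1$ and $\int\chi q=16\pi$, and set
\[
V(x)=\frac1{2\pi}\int\ln|x-y|\,\chi(y)q(y)\dd y=4\ln(1+|x|^2)+O(1).
\]
Then $\varphi=w-V$ is smooth and subharmonic, and \eqref{eq:Hor} gives
$\int|g|^2\e^{-w}(1+|x|^2)<\infty$. As $q$ is bounded, we may take $\eps=2$.

Suppose now that $M<\infty$. The potential
\[
V(x)=\frac1{2\pi}\int\ln\frac{|x-y|}{1+|y|}\,q(y)\dd y
\]
is well defined, and $\Delta V=q$. So $w-V$ is harmonic, and equals $\ln|g|^2$ for an entire function
$g$ without zeros. From $1+|y|\le(2+|x|)\max\{1,|x-y|\}$ we get, for all $x$ and $y$,
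\[
\ln\frac{|x-y|}{1+|y|}\ge-\ln(2+|x|)-\ln^+\frac1{|x-y|}.
\]
Fix $R$ with $\int_{B_R}q\ge3M/4$. For $y\in B_R$ the kernel is $\ln|x|+O(1)$ as $|x|\to\infty$.
For $y\notin B_R$ we use the last inequality and the boundedness of $q$. This yields
\[
2\pi V(x)\ge\Big(\frac{3M}4-\frac M4\Big)\ln(1+|x|)-C.
\]
Therefore $|g|^2\e^{-w}=\e^{-V}\le C(1+|x|)^{-\eps}$ with $\eps=M/(4\pi)$, and the integral in the
statement is at most $CM$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $u$ be a solution, and let $w$ be given by \eqref{eq:w}. Since $u\le0$, Lemma~\ref{lem:gain}
applies with $q=\lambda\e^u$. The function $f=gf_\mu$ belongs to $\Imu$, and
\[
|f|^2\e^{-\lambda|x|^2/4}=|g|^2\e^{u-w}=\lambda^{-1}|g|^2\e^{-w}q.
\]
Hence \eqref{eq:crit} holds.

Conversely, assume \eqref{eq:crit}. Put $K=|f|^2\e^{-\lambda|x|^2/4}$ and
$q=K(1+|x|^2)^{\eps/4}$. Then $q$ is smooth and $\int q\ln(2+|x|)<\infty$. So
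$V(x)=(2\pi)^{-1}\int\ln|x-y|\,q(y)\dd y$ is smooth, and $\Delta V=q$.
From $|x-y|^2\le(1+|x|^2)(1+|y|^2)$ we obtain
\[
V(x)\le a\ln(1+|x|^2)+C,\qquad a=\frac1{4\pi}\int q>0.
\]
With $\eta=\eps/(4a)$ it follows that $K\e^{\eta V}\le Cq$. Let $h=-\lambda|x|^2/4+\eta V-s$ and
$v=\ln|f|^2+h$. If the constant $s$ is large, then
\[
\lambda(\e^v-1)=\lambda\e^{-s}K\e^{\eta V}-\lambda\le\eta q-\lambda=\Delta h.
\]
Thus $v$ is a subsolution for $\mu$, and Lemma~\ref{lem:max} provides a solution.
\end{proof}

\section{The density lemma}
\label{sec:density}
Here we estimate $\ud$ directly in terms of the densities of $\mu$.

\begin{prop}
\label{prop:density}
\begin{enumerate}
\item[(i)] If $4\pi D_\infty<\lambda$, then $\sup_x\int_{B_1(x)}|\ud|<\infty$.
\item[(ii)] If $4\pi D<\lambda$, then $\int_{B_R}|\ud|=o(R^4)$ as $R\to\infty$.
\end{enumerate}
In particular, in both cases $\ud$ is a solution.
\end{prop}

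For $\rho\in(0,\lambda/(4\pi))$ and $r>0$ we set
\[
\kappa=\frac{\lambda-4\pi\rho}2,\qquad A_r=2\lambda r^2+4\ln\frac\lambda\kappa>0,
\qquad W(x)=\frac1{\pi r^2}\int_{B_r(x)}|u_n|.
\]
The function $W$ is continuous. The numbers $\kappa$ and $A_r$ do not depend on $n$.

\begin{lemma}
\label{lem:density}
Suppose that $\mu(B_r(x))\le\rho\pi r^2$ for all $x$ in an open set $G$. Then $\Delta W\ge\kappa$ in
$G\cap\{W>A_r\}$, in distributions. In particular, $(W-A_r)^+$ is subharmonic in $G$.
\end{lemma}
\begin{proof}
Let $W(x)>A_r$ and $y\in B_r(x)$. The function $u_n+\lambda|\cdot-y|^2/4$ is subharmonic,
$u_n\le0$, and $B_{2r}(y)\supset B_r(x)$. Hence
\[
u_n(y)\le\frac1{4\pi r^2}\int_{B_{2r}(y)}u_n+\frac{\lambda r^2}2
\le-\frac{W(x)}4+\frac{\lambda r^2}2<-\ln\frac\lambda\kappa.
\]
So $\lambda\e^{u_n}\le\kappa$ on $B_r(x)$. Averaging the equation for $u_n$, we get in
$G\cap\{W>A_r\}$
\[
\Delta W(x)=\lambda-\frac1{\pi r^2}\int_{B_r(x)}\lambda\e^{u_n}-4\pi\frac{\mu_n(B_r(x))}{\pi r^2}
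\ge\lambda-\kappa-4\pi\rho=\kappa.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
(i) Take $\rho\in(D_\infty,\lambda/(4\pi))$, and $r\ge1$ so large that Lemma~\ref{lem:density} applies
with $G=\R^2$. Since $W\to0$ at infinity, we get $W\le A_r$ everywhere. Now let $n\to\infty$.

(ii) Take $\rho\in(D,\lambda/(4\pi))$ and put $I_n(R)=R^{-4}\int_{B_R}|u_n|$. Let
$0<\eta\le2^{-14}\pi\kappa$. We claim that there is $R_\eta$, independent of $n$, such that
\begin{equation}
\label{eq:step}
R\ge R_\eta,\quad I_n(2R)\le\eta\qquad\Longrightarrow\qquad I_n(R/4)\le\eta.
\end{equation}
Fix $T\ge4$ with $128\pi\lambda/T^2<\eta$, and let $r=R/T$. Since $D_T<\rho$, we can choose $R_\eta$
so that for $R\ge R_\eta$ Lemma~\ref{lem:density} applies with $G=B_R$, and moreover
$64\pi A_r\le\eta R^2$. Suppose that $I_n(2R)\le\eta$. For $x\in B_{3R/4}$, the mean value
inequality on $B_{R/4}(x)$ gives
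\begin{equation}
\label{eq:upper}
(W(x)-A_r)^+\le\frac{16}{\pi R^2}\int_{B_R}W\le\frac{16}{\pi R^2}\int_{B_{2R}}|u_n|
\le\frac{256}\pi\eta R^2\le\frac{\kappa R^2}{64}.
\end{equation}
Assume that $W(x_0)>A_r$ for some $x_0\in B_{R/2}$. The function $W-A_r-\kappa|x-x_0|^2/4$ is
subharmonic in $\{W>A_r\}\cap B_{R/4}(x_0)$ and positive at $x_0$. It is nonpositive where $W=A_r$,
and by \eqref{eq:upper} it is nonpositive on $\partial B_{R/4}(x_0)$. This contradicts the maximum
principle. Hence $W\le A_r$ in $B_{R/2}$, and since $r\le R/4$,
\[
I_n(R/4)\le\frac{256}{R^4}\int_{B_{R/2}}W\le\frac{64\pi A_r}{R^2}\le\eta.
\]
This proves \eqref{eq:step}.

Let $s\ge R_\eta/4$. Since $u_n\in L^1(\R^2)$, we have $I_n(8^ks)\le\eta$ for some large $k$
depending on $n$. Applying \eqref{eq:step} $k$ times, we obtain $I_n(s)\le\eta$. By monotone
convergence, $\int_{B_s}|\ud|\le\eta s^4$ for all $s\ge R_\eta/4$. As $\eta$ is arbitrarily small,
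(ii) follows.
\end{proof}

For the converse statements we use Jensen's formula. For a solution $u$ it reads
\begin{equation}
\label{eq:Jensen}
\bar u(R)=\bar u(1)-\frac1\pi\int_1^R\Phi_u(t)\,\frac{\mathrm dt}t.
\end{equation}

\begin{lemma}
\label{lem:converse}
Let $u$ be a solution of \eqref{eq:main}.
\begin{enumerate}
\item[(i)] If $\sup_x\int_{B_1(x)}|u|<\infty$, then $4\pi D_\infty<\lambda$.
\item[(ii)] Condition \eqref{eq:flux} is equivalent to $\int_{B_R}|u|=o(R^4)$, and it implies
$4\pi D\le\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $M$ bound the means of $|u|$ over unit discs. By convexity, the means of $1-\e^u$ over unit
discs are at most $1-\e^{-M}$. For $R\ge1$, test \eqref{eq:main} with a cutoff $0\le\varphi\le1$ which
equals $1$ on $B_R(x)$, vanishes outside $B_{R+1}(x)$, and has $|\Delta\varphi|\le C$. We get
\[
4\pi\mu(B_R(x))\le\lambda\int_{B_{R+1}(x)}(1-\e^u)+\int u\Delta\varphi
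\le\lambda(1-\e^{-M})\pi(R+2)^2+CR,
\]
with $C$ independent of $x$ and $R$. Hence $4\pi D_\infty\le\lambda(1-\e^{-M})$.

(ii) If \eqref{eq:flux} holds, then $\bar u(R)=o(R^2)$ by \eqref{eq:Jensen}. Since $u\le0$, this gives
$\int_{B_R}|u|=o(R^4)$. Conversely, the latter condition means that $R^{-2}u(R\,\cdot)\to0$ in
$L^1_{\mathrm{loc}}$. Taking Laplacians, we see that the positive measures
\[
\nu_R(Y)=R^{-2}\Big(\lambda\int_{RY}\e^u+4\pi\mu(RY)\Big),\qquad Y\subset\R^2,
\]
converge to $\lambda\dd x$ in distributions, hence vaguely. So $\nu_R(B_1(y))\to\lambda\pi$, locally
uniformly in $y$. For $y=0$ this is \eqref{eq:flux}. For $|y|\le T$ it gives $4\pi D_T\le\lambda$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main}, \ref{thm:density} and \ref{thm:sep}}
\label{sec:proof}
Two more lemmas are needed. The first concerns the superposition rule, and the second the limit
$\delta\to0^+$.

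\begin{lemma}
\label{lem:super}
Let $\mu$ be an infinite divisor satisfying \eqref{eq:sep}. If $L=d/\delta$ exceeds a constant
depending only on $m$, then $\ud$ has the form \eqref{eq:super}, where $\omega_\delta\le0$ satisfies
\eqref{eq:sharp}.
\end{lemma}
\begin{proof}
All constants in this proof depend only on $m$. After rescaling we may assume that $\delta=1$ and
$d=L\ge1$. Let $\Gamma(r)$ be either $\gamma(r)$ or $\e^{-r/2}$, so that
\[
\Gamma(s)\Gamma(t)\le\Gamma(s+t)\le\e^{-t/2}\Gamma(s)\qquad(s,t\ge0).
\]
We claim that, for every $x$, the distances $r_j=|x-p_j|$ satisfy
\begin{equation}
\label{eq:sums}
\sum_j\Gamma(r_j)\le C,\qquad\sum_{j\ne k}\Gamma(r_j)\Gamma(r_k)\le C\,\Gamma(L).
\end{equation}
Let $r_i$ be the smallest distance, and let $s=\max\{L/2,L-r_i\}\in[L/2,L]$. Then $r_i\ge L-s$, and
$r_k\ge s$ for $k\ne i$. At most $(2\ell+1)^2$ indices have $r_k\le\ell L$. Hence
\[
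\sum_{k\ne i}\Gamma(r_k)\le9\Gamma(s)+\sum_{\ell\ge1}(2\ell+3)^2\Gamma(\ell L)\le C\Gamma(s),
\qquad\sum_j\Gamma(r_j)\le C\Gamma(L-s).
\]
The double sum in \eqref{eq:sums} is at most twice the product of these two sums, and the claim follows.

Now fix $n$. For $j\le n$ put $V_j=U_{m_j}(\cdot-p_j)$, $a_j=1-\e^{V_j}$ and
$\psi_j=(x-p_j)\cdot\nabla V_j$. Let $S=\sum_{j\le n}V_j$. The function $w_n=S-u_n$ is smooth, tends
to zero at infinity, and solves
\begin{equation}
\label{eq:error}
-\Delta w_n+\e^S(1-\e^{-w_n})=E,\qquad E=\sum_{j\le n}a_j-1+\prod_{j\le n}(1-a_j).
\end{equation}
The expression $E$ is nondecreasing in each $a_i\in[0,1]$. Hence $E\ge0$, and $E\ge a_ja_k$ whenever
$j\ne k$. By Bonferroni's inequality, Lemma~\ref{lem:radial} and \eqref{eq:sums},
\[
E\le\sum_{j<k}a_ja_k\le C_1\gamma(L).
\]
By \eqref{eq:error}, $w_n$ is superharmonic where it is negative. Therefore $w_n\ge0$.

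For the upper bound we use $\Psi=1+\frac12\sum_{j\le n}\psi_j$, which satisfies $1\le\Psi\le C$.
Note that $0\le\e^{V_j}-\e^S\le\sum_{k\ne j}a_k$. By Lemma~\ref{lem:radial} and \eqref{eq:sums},
\[
(-\Delta+\e^S)\Psi=1+E-\frac12\sum_{j\le n}(\e^{V_j}-\e^S)\psi_j\ge1-C\e^{-L/2}\ge\frac34
\]
for large $L$. Let $\tau=2C_1\gamma(L)$. Since $1-\e^{-t}\ge t-t^2/2$ for $t\ge0$, we get for large $L$
\[
-\Delta(\tau\Psi)+\e^S(1-\e^{-\tau\Psi})\ge\frac34\tau-C\tau^2\ge\frac\tau2\ge E.
\]
So $w_n-\tau\Psi$ is subharmonic where it is positive, and thus $0\le w_n\le\tau\Psi\le C\gamma(L)$.
Letting $n\to\infty$, we obtain \eqref{eq:super} with $0\le-\omega_\delta=\lim w_n\le C\gamma(L)$.

For the lower bound, choose $j\ne k$ with $|p_j-p_k|\le L+1$. For $n\ge j,k$ we have
$E\ge a_ja_k\ge c\gamma(L)$ in $B_1(p_j)$. Test \eqref{eq:error} with a translate
$\varphi\in C_c^\infty(B_1(p_j))$ of a fixed nonnegative bump function. This gives
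\[
c\gamma(L)\le\int E\varphi\le\int w_n\,(|\Delta\varphi|+\varphi).
\]
By dominated convergence, $\|\omega_\delta\|_\infty\ge c\gamma(L)$. Since $\gamma(L)$ is comparable to
$L^{-1/2}\e^{-L}$, we have proved \eqref{eq:sharp}.
\end{proof}

\begin{lemma}
\label{lem:asymp}
If \eqref{eq:main} is solvable for some coupling constant $\delta_0$, then the limits in
Theorem~\ref{thm:main}(iii) hold.
\end{lemma}
\begin{proof}
For $\delta<\delta_0$ the function $w=-\ud$ satisfies $0\le w\le|u_{\delta_0}|$. Suppose that the closure
of $B_r(x)$ does not meet $P$, and that $w\le M$ there. Then
$\Delta w=\lambda(1-\e^{-w})\ge\lambda w/(1+M)$ in this disc. Comparison with the radial solution of
the corresponding linear equation yields
\begin{equation}
\label{eq:Bessel}
w(x)\le M\Big/I_0\Big(\frac r{\delta\sqrt{1+M}}\Big),
\end{equation}
where the Bessel function $I_0$ satisfies $\ln I_0(t)=t+o(t)$ as $t\to\infty$.
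It follows that $\ud\to0$ locally uniformly off $P$. By domination, $\ud\to0$ in $L^1_{\mathrm{loc}}$
as well, and so $\lambda(1-\e^{\ud})=4\pi\mu-\Delta\ud\to4\pi\mu$.

Let $x$ range over a compact subset of $\R^2\setminus P$, and let $\eta>0$ be small. For small
$\delta$ we may now apply \eqref{eq:Bessel} with $r=\dist(x,P)-\eta$ and $M=\eta$. Uniformly in $x$,
\[
\delta\ln(1-\e^{\ud(x)})\le\delta\ln w(x)\le-\frac{\dist(x,P)-\eta}{\sqrt{1+\eta}}+o(1).
\]
On the other hand, Lemma~\ref{lem:comp} gives
\begin{equation}
\label{eq:one}
\ud(x)\le U_1\left(\frac{x-p}\delta\right)\qquad\text{for every }p\in P.
\end{equation}
We take $p$ nearest to $x$, and Lemma~\ref{lem:radial}(i) yields the matching lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The criterion is Proposition~\ref{prop:crit}. If $8\sigma<\lambda$, then \eqref{eq:crit} holds for some
$f\in\Imu$ by the definition of $\sigma$. If \eqref{eq:crit} holds, then the mean value inequality gives
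$|f(x)|^2\le C\e^{\lambda(|x|+1)^2/4}$, so that $8\sigma\le\lambda$. This proves the assertion about
$\delta_*$.

The first sentence of (i) follows from Lemmas~\ref{lem:max} and \ref{lem:many}. An isometry preserving
$\mu$ permutes the solutions and respects their order, so it fixes $\ud$. The inequality $\e^{\ud}<1$
follows from \eqref{eq:one}, and the zero set of $\e^{\ud}$ is read off from \eqref{eq:w}.
Parts (ii) and (iii) follow from Lemmas~\ref{lem:gap} and \ref{lem:asymp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
(i) For $f\in\Imu$ and $R\ge1$, Jensen's formula between the radii $1$ and $\sqrt\e R$ gives
$\frac12\mu(B_R)\le\max_{|x|=\sqrt\e R}\ln|f|+C$. Hence $\pi D_0\le2\e\sigma$.
If $D_0<\infty$, consider $f(x)=\prod_j(1-x^4/p_j^4)^{m_j}\in\Imu$, where a factor with $p_j=0$ is
replaced by $x^{m_j}$. For $|x|=r\to\infty$, integration by parts gives
\[
\ln|f(x)|\le O(\ln r)+\int_0^\infty\frac{4r^4\mu(B_t\setminus\{0\})}{t(t^4+r^4)}\dd t
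\le(\pi^2D_0+o(1))r^2.
\]
Hence $\sigma\le\pi^2D_0$. Since $\delta_*^{-2}=8\sigma$, (i) follows.

(ii) Let $4\pi\delta^2D<1$. By Proposition~\ref{prop:density}(ii) and Lemma~\ref{lem:converse}(ii),
$\ud$ is a solution satisfying \eqref{eq:flux}. The same proposition gives a solution for a slightly
larger coupling constant, so uniqueness follows from Lemma~\ref{lem:gap}. The case $4\pi\delta^2D>1$ is
covered by Lemma~\ref{lem:converse}(ii).

(iii) Since $D_\infty<\infty$, we have $\sup_x\mu(B_1(x))<\infty$. In particular, the multiplicities
are bounded. By Lemma~\ref{lem:radial}, the sum $S$ in \eqref{eq:super} satisfies
$\sup_x\int_{B_1(x)}|S|<\infty$ and $\Delta S-4\pi\mu\in L^\infty$. Thus $\Delta(u-S)$ is bounded for
every solution $u$. By interior estimates, $u-S$ is bounded if and only if
$\sup_x\int_{B_1(x)}|u|<\infty$. The equivalence now follows from Proposition~\ref{prop:density}(i) and
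Lemma~\ref{lem:converse}(i). Such a solution satisfies \eqref{eq:flux} by
Lemma~\ref{lem:converse}(ii), so it equals $\ud$ by (ii).

(iv) By the multiparameter ergodic theorem, $R^{-2}\mu(R\,\cdot)\to\rho\dd x$ vaguely, almost surely.
Hence $D=\rho$, and the case $4\pi\rho<\lambda$ follows from (ii).

Let $4\pi\rho\ge\lambda$. For a divisor $\nu$, let $X(\nu)$ be the integral of $\e^{\ud}$ over $B_1$,
where $\ud$ is formed with $\nu$. Thus $X(\nu)>0$ exactly when there is a solution for $\nu$.
We check that $X$ is upper semicontinuous for vague convergence, and hence measurable.
Suppose that $\nu_k\to\nu$ and $X(\nu_k)\to\beta>0$, and let $v_k$ be the maximal solutions.
The subharmonic functions $v_k+\lambda|x|^2/4$ are locally uniformly bounded above, and they do not
tend to $-\infty$ locally uniformly. By the compactness theorem for subharmonic functions, a
subsequence of $v_k$ converges in $L^1_{\mathrm{loc}}$. Since $v_k\le0$, the limit $v$ is a solution for
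$\nu$ with $\int_{B_1}\e^v=\beta$. Hence $X(\nu)\ge\beta$.

Suppose now that a solution exists with positive probability, so that $\E X(\mu)>0$.
By maximality, $X(\mu(\cdot+x))=\int_{B_1(x)}\e^{\ud}$. Averaging over $x\in B_R$ and applying the
ergodic theorem, we get $R^{-2}\int_{B_R}\e^{\ud}\to\E X(\mu)$ almost surely. So, almost surely on the
event that a solution exists,
\[
R^{-2}\Phi_{\ud}(R)\to\frac\pi2(\lambda-4\pi\rho)-\frac\lambda2\,\E X(\mu)<0.
\]
By \eqref{eq:Jensen} the circular means of $\ud$ then tend to $+\infty$, which contradicts $\ud\le0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
The discs $B_{d/2}(p_j)$ are disjoint. By the theorem of Thue and Fejes T\'oth \cite{FT}, a packing of
two or more congruent discs in a convex domain has density at most $\pi/\sqrt{12}$. Hence
$D_\infty\le2m/(\sqrt3d^2)=1/(4\pi\delta_1^2)$, and the first assertion follows from
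Theorem~\ref{thm:density}(iii).

Let $\mu$ be the triangular lattice of side $d$, with all multiplicities equal to $m$. If there is a
solution, then $\ud$ is periodic by Theorem~\ref{thm:main}(i). Integration over a cell gives
$4\pi m<\lambda\sqrt3d^2/2$, that is, $\delta<\delta_1$. The last assertion is Lemma~\ref{lem:super}.
\end{proof}

\section{Appendix}
We collect here the borderline examples announced after Theorem~\ref{thm:main}.

\subsection{The critical lattice}
Let $\mu$ consist of the points of $\Z+i\Z$, each with multiplicity one, with $k\ge0$ of them removed.
These sets are familiar from Perelomov's work on coherent states \cite{Per}. We claim that
$4\pi\delta_*^2=1$, and that at $\delta=\delta_*$ a solution exists if and only if $k\ge2$.

We may take $f_\mu=\varsigma/Q$, where $\varsigma$ is the Weierstrass sigma function and $Q$ is a
polynomial of degree $k$. The function $|\varsigma|^2\e^{-\pi|x|^2}$ is doubly periodic. Hence $f_\mu$
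satisfies \eqref{eq:crit} with $\eps=1$ if $\lambda>4\pi$, and also if $\lambda=4\pi$ and $k\ge2$.
Any $f\in\Imu$ equals $gf_\mu$ with $g$ entire. For $R\ge1$ the means of $\ln|g|^2$ and of
$\ln(|\varsigma|^2\e^{-\pi|x|^2})$ over $B_{2R}\setminus B_R$ are bounded below, by subharmonicity and
by periodicity respectively. By convexity, for large $R$,
\[
\int_{B_{2R}\setminus B_R}|f|^2\e^{-\pi|x|^2}\ge cR^{2-2k}.
\]
So \eqref{eq:crit} fails if $\lambda<4\pi$, and also if $\lambda=4\pi$ and $k\le1$. This proves the claim.

Let $\lambda=4\pi$ and $k\ge2$. By \eqref{eq:w}, every solution $u\le0$ is the sum of
$\ln(|f_\mu|^2\e^{-\pi|x|^2})$ and a subharmonic function. Hence $\int_{B_R}|u|=O(R^2\ln R)$.
By Lemma~\ref{lem:converse}(ii), all the uncountably many solutions satisfy \eqref{eq:flux}.
Thus the strict inequalities in the hypotheses of Theorem~\ref{thm:main}(ii) and
Theorem~\ref{thm:density}(ii) are needed.

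\subsection{The exponent $\eps$ cannot be dropped}
Let $\delta=1/2$. We find an entire function $f\not\equiv0$ with $\int|f|^2\e^{-|x|^2}<\infty$ whose
zero divisor admits no solution. With independent standard complex Gaussian variables $\xi_n$, set
\[
f(x)=\sum_{n\ge2}\frac{\xi_n}{\sqrt n\,\ln n}\,\frac{x^n}{\sqrt{n!}},
\qquad k(r)=\e^{-r^2}\,\E|f(r)|^2.
\]
The integral $\int_0^\infty k(r)r^{1+\eps}\dd r$ is comparable to $\sum n^{\eps/2-1}(\ln n)^{-2}$.
It is finite for $\eps=0$ and infinite for $\eps>0$. In particular,
$\int|f|^2\e^{-|x|^2}<\infty$ almost surely.

Let $Y(r)$ be the mean of $\ln(|f|^2\e^{-r^2}/k(r))$ over $\partial B_r$. Since each $f(x)$ is
Gaussian, $\E|Y(r)|\le C:=\E\big|\ln|\xi_2|^2\big|$. For an event $\mathcal A$ of probability $p>0$,
convexity gives $\E(1_{\mathcal A}\e^{Y(r)})\ge p\,\e^{-C/p}$. Hence, for $\eps>0$, the variable
\[
J_\eps=\int_1^\infty\e^{Y(r)}k(r)r^{1+\eps}\dd r
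\]
has infinite integral over every such event. It follows that each event $\{J_\eps\le M\}$ has
probability zero. By monotonicity in $\eps$, almost surely $J_\eps=\infty$ for all $\eps>0$.

Fix a realization with both properties, and let $\mu$ be its zero divisor. Every element of $\Imu$ has
the form $gf$. By convexity and the subharmonicity of $\ln|g|$, the mean of $|gf|^2\e^{-r^2}$ over
$\partial B_r$ is at least $c\,\e^{Y(r)}k(r)$ for $r\ge1$. So \eqref{eq:crit} fails for every
$\eps>0$, and \eqref{eq:main} has no solution.

\end{document}
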